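\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title[Sup-norm of dihedral Maass forms]
{Sup-norm of dihedral Maass forms via Weyl differencing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Huang's bound $\|\phi\|_\infty\ll t_\phi^{3/8+\varepsilon}\|\phi\|_2$ for a dihedral Maass form $\phi$ with spectral parameter $t_\phi$. The proof in fact gives the exponent $1/3$ in place of $3/8$. We write $\phi$ as a theta series and apply Weyl differencing once. No amplifier, pre-trace formula or information on primes is needed.
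\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Sup-norm}

How large can a Laplace eigenfunction $\phi$ with eigenvalue $1/4+t_\phi^2$ on a hyperbolic surface be? On a compact surface, local analysis gives $\|\phi\|_\infty\ll t_\phi^{1/2}\|\phi\|_2$. Iwaniec--Sarnak \cite{IS} lowered the exponent to $5/12+\varepsilon$ for Hecke--Maass forms on certain arithmetic surfaces, including the modular surface. Huang \cite{Huang} reached $3/8+\varepsilon$ for dihedral forms, which are the subject of this paper.

We work in the setting of \cite{Huang}. Fix a prime $q\equiv1\pmod 4$, $q>8$, such that $K=\mathbb{Q}(\sqrt q)$ has narrow class number one. Write $\cO$ for its ring of integers, $\tilde\beta$ for the conjugate of $\beta\in K$, and $\N(\beta)=\beta\tilde\beta$. The fundamental unit $\epsilon_q>1$ has norm $-1$, so the totally positive units form the group $U^+=\epsilon_q^{2\Z}$. For an integer $k\geq1$ put
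\[
  T_k:=\frac{\pi k}{\log\epsilon_q},\qquad \Xi_k((\beta)):=|\beta/\tilde\beta|^{iT_k},
\]
and, for $z=x+iy$ in the upper half-plane $\mathbb{H}$,
\begin{equation}\label{eqn:phi}
  \phi_k(z):=y^{1/2}\sum_{\beta\in(\cO\setminus\{0\})/\pm U^+}
  \Xi_k((\beta))\,K_{iT_k}(2\pi|\N(\beta)|y)\,e(\N(\beta)x),
\end{equation}
where $e(x)=e^{2\pi ix}$. Replacing $k$ by $-k$ gives the same function. Maass \cite{Maass} showed that $\phi_k$ is a cusp form for $\Gamma_0(q)$ with quadratic nebentypus and spectral parameter $T_k$. Norms are taken on $\Gamma_0(q)\backslash\mathbb{H}$ with the measure $y^{-2}\dd x\,\dd y$.

Our main result contains \cite[Theorem 1]{Huang}, which is the same statement with exponent $3/8$.

\begin{theorem}\label{thm:main}
For all $k\geq1$ and $\varepsilon>0$, we have
\[
  \|\phi_k\|_\infty\ll_{q,\varepsilon}T_k^{1/3+\varepsilon}\|\phi_k\|_2,
\]
where the supremum is taken over all of $\mathbb{H}$.
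\end{theorem}

As in \cite{Huang}, one may combine this with Luo's bound $\|\phi_k\|_4\ll_{q,\varepsilon}T_k^\varepsilon\|\phi_k\|_2$ from \cite{Luo}, using $\|\phi_k\|_p^p\leq\|\phi_k\|_\infty^{p-4}\|\phi_k\|_4^4$.

\begin{corollary}
For $p>4$, we have $\|\phi_k\|_p\ll_{q,\varepsilon}T_k^{(1-4/p)/3+\varepsilon}\|\phi_k\|_2$.
\end{corollary}

\begin{remark}
In Huang's lower bounds for nodal domains, the sup-norm enters only at the last step of \cite[\S7]{Huang}. Inserting Theorem \ref{thm:main} there changes the exponent $1/8$ to $1/6$. We do not revisit the rest of that argument. See Zenz \cite{Zenz} for recent work on nodal domains.
\end{remark}

The split analogue of $\phi_k$ is the Eisenstein series, for which two methods are known. Amplification gives the exponent $3/8$, by work of Young \cite{Young} and Huang--Xu \cite{HX}. This is the route taken in \cite{Huang}. It requires the amplified pre-trace formula, three estimates for the number of integral matrices that nearly fix a point, and a prime number theorem based on Coleman's zero-free region of Vinogradov--Korobov type \cite{Coleman}. The second method views the Eisenstein series as an Epstein zeta function and estimates a double exponential sum. It goes back to Titchmarsh \cite{Titchmarsh}, and Blomer \cite{Blomer} used it to obtain the exponent $1/3$ on compact sets; Nordentoft \cite{Nordentoft} made the dependence on $z$ explicit. We adapt the second method to $\phi_k$, although $\phi_k$ is not an Epstein zeta function.

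\subsection{Key ideas}

We first express $\phi_k(z)$ as a sum over $\cO$ of the partial Fourier transform of a function $f$ on $\R^2$, which is $|v|^{-1+2iT_k}$ cut off to $|v|\asymp T_k^{1/2}$. Thanks to the units the formula is exact, so no approximate functional equation is needed.

If $\cO$ were $\Z\times\Z$, Poisson summation in one variable would turn this sum into a piece of an Epstein zeta function. For a field this is impossible. The main point is that it becomes unnecessary after squaring: Poisson summation in both variables expresses the square of the sum through correlations of $f$ itself. These have a harmonic phase and are easy to bound, and it then only remains to count the points of a lattice in a ball.

The tools are classical. The partial Fourier transform is the usual change of polarization in the Weil representation \cite{Weil}. The identity \eqref{eqn:square} is a version of the Fourier expansion of the squared modulus of a Zak transform (cf.\ \cite[Ch.~8]{Grochenig}); see Nelson \cite{Nelson} for related identities for $|\theta|^2$. The differencing, and the use of the Hessian of the differenced logarithmic phase, follow Titchmarsh and Blomer.

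\medskip

The paper is arranged as follows. In \S\ref{sec:prelim} we state the standard facts that we quote, and treat points high in the cusp. The theta series is introduced in \S\ref{sec:theta} and differenced in \S\ref{sec:differencing}. Theorem \ref{thm:main} is proved in \S\ref{sec:supnorm}.

\medskip

From now on $T=T_k$, and implied constants may depend on $q$ and $\varepsilon$. Each $\phi_k$ is bounded and nonzero, so we may assume that $T$ is large.

\section{Preliminaries}\label{sec:prelim}

\subsection{Dihedral forms}

The function $|\phi_k|$ is invariant under $\Gamma_0(q)$. Since $\phi_k$ is a newform with real Fourier coefficients, $|\phi_k|$ is also invariant under the Fricke involution $z\mapsto-1/(qz)$. As $q$ is prime, every point of $\mathbb{H}$ is $\Gamma_0(q)$-equivalent to $z_0$ or to $-1/(z_0+j)$, for some $j\in\Z$ and some $z_0$ with $\Im z_0\geq\sqrt3/2$. The involution sends the latter point to $(z_0+j)/q$. Hence it suffices to bound $\phi_k(z)$ when
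\begin{equation}\label{eqn:y}
  y\geq\sqrt3/(2q).
\end{equation}
We also use the standard normalization (Hoffstein--Lockhart \cite{HL})
\begin{equation}\label{eqn:L2}
  \|\phi_k\|_2\gg T^{-\varepsilon}e^{-\pi T/2}.
\end{equation}

\begin{remark}
The bound \eqref{eqn:L2} is needed in \cite{Huang} as well, and for dihedral forms it is easy. The Rankin--Selberg method gives $\cosh(\pi T)\|\phi_k\|_2^2=c_qL(1,\Xi_{2k})$ with $c_q>0$ (see e.g.\ \cite{Tanaka}). By convexity, $L(\sigma,\Xi_{4k})$ and $L'(\sigma,\Xi_{2k})$ are $O(T^\varepsilon)$ for $1\leq\sigma\leq2$. At $\sigma=1+T^{-6\varepsilon}$, the classical inequality $\zeta_K(\sigma)^3|L(\sigma,\Xi_{2k})|^4|L(\sigma,\Xi_{4k})|\geq1$ gives $|L(\sigma,\Xi_{2k})|\gg T^{-19\varepsilon/4}$, and moving to $\sigma=1$ changes the value by $O(T^{-5\varepsilon})$.
\end{remark}

\subsection{Two integrals}

For real $a,b\neq0$ and $\Re s>1/2$, Basset's formula \cite[(10.32.11)]{NIST} reads
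\begin{equation}\label{eqn:Basset}
  \int_\R\frac{e(-bt)}{(a^2+t^2)^s}\,\dd t
  =\frac{2\pi^s}{\Gamma(s)}\Big|\frac ba\Big|^{s-1/2}K_{s-1/2}(2\pi|ab|).
\end{equation}
Next, let $W$ be smooth and supported in a fixed compact subset of $\R^2$, and let $\varphi$ be real and smooth with $|\nabla\varphi|\geq c>0$ on $\supp W$. Integrating by parts $n$ times gives
\begin{equation}\label{eqn:parts}
  \int_{\R^2}W(w)e^{iX\varphi(w)}\,\dd w\ll(1+X)^{-n},\qquad X\geq0.
\end{equation}
The constant depends only on $n$, $c$, the compact set, and bounds on $\supp W$ for the derivatives of $W$ and $\nabla\varphi$ of order at most $n$.

\subsection{The cusp}

The following bound is well known (cf.\ \cite{IS} and \cite[\S3]{Templier}). We include the proof.

\begin{lemma}\label{lemma:cusp}
For $y\geq1$, we have $e^{\pi T/2}\phi_k(z)\ll T^\varepsilon(T^{1/2}y^{-1/2}+T^{1/6})$.
\end{lemma}

\begin{proof}
We have
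\[
  e^{\pi T/2}K_{iT}(u)\ll
  \begin{cases}
    T^{-1/4}(T^{1/3}+|u-T|)^{-1/4}, & 1\leq u\leq2T,\\
    e^{-u/5}, & u>2T.
  \end{cases}
\]
The first case is in \cite[Propositions 1 and 2]{BST}, and the second follows from $|K_{iT}(u)|\leq K_0(u)\ll e^{-u}$. The number of ideals of norm $n$ is at most the divisor function $\tau(n)$, so
\[
  |\phi_k(z)|\leq2y^{1/2}\sum_{n\geq1}\tau(n)|K_{iT}(u_n)|,\qquad u_n:=2\pi ny.
\]
The terms with $u_n>2T$ contribute $O(1)$ to $e^{\pi T/2}|\phi_k(z)|$. Other terms occur only if $y\leq T$, and they have $n\leq T/y$. Remove one with $u_n$ nearest to $T$. Among the rest, the $j$th nearest has $|u_n-T|\gg jy$. So these terms contribute
\[
  \ll T^\varepsilon y^{1/2}\Big(T^{-1/3}+T^{-1/4}\sum_{j\leq T/y}(jy)^{-1/4}\Big)
  \ll T^\varepsilon(T^{1/6}+T^{1/2}y^{-1/2}).\qedhere
\]
\end{proof}

\section{Theta series}\label{sec:theta}

For $g\in C_c^\infty(\R^2)$, define
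\[
  g^\sharp(a,b):=\int_\R g(a,t)e(-bt)\,\dd t,\qquad
  \theta_z(g):=y^{1/2}\sum_{\beta\in\cO}g^\sharp(y^{1/2}\beta,y^{1/2}\tilde\beta)\,e(\N(\beta)x).
\]
The series converges absolutely, because $g^\sharp$ is a Schwartz function. Fix a real $\psi\in C_c^\infty((0,\infty))$ with $\sum_{n\in\Z}\psi(\epsilon_q^{2n}r)=1$ for all $r>0$, and put
\[
  f(v):=\psi(T^{-1/2}|v|)\,|v|^{-1+2iT},\qquad v\in\R^2.
\]

\begin{lemma}\label{lemma:theta}
We have $|\theta_z(f)|=4\sqrt{\cosh(\pi T)}\,|\phi_k(z)|$.
\end{lemma}

\begin{proof}
Note that $\epsilon_q^{2iT}=1$. Hence the term $\beta=0$ vanishes:
\[
  f^\sharp(0,0)=2\int_0^\infty\psi(T^{-1/2}t)\,t^{2iT}\frac{\dd t}{t}
  =2\int_1^{\epsilon_q^2}t^{2iT}\frac{\dd t}{t}=0.
\]
Now let $a,b\neq0$, $\rho=(a^2+t^2)^{1/2}$ and $s=1/2-iT$. The substitution $t\mapsto\epsilon_q^{2n}t$ gives
\[
  \sum_{n\in\Z}f^\sharp(\epsilon_q^{2n}a,\epsilon_q^{-2n}b)
  =\sum_{n\in\Z}\int_\R\psi(\epsilon_q^{2n}T^{-1/2}\rho)\,\rho^{-2s}e(-bt)\,\dd t.
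\]
Regard the right-hand side as a function of $s$. Its terms vanish for large positive $n$. By one integration by parts they decay like $\epsilon_q^{4n\Re s}$ as $n\to-\infty$, locally uniformly in $s$. So the sum is holomorphic for $\Re s>0$. It equals \eqref{eqn:Basset} for $\Re s>1/2$, and therefore also at $s=1/2-iT$. Thus
\[
  \sum_{n\in\Z}f^\sharp(\epsilon_q^{2n}a,\epsilon_q^{-2n}b)
  =\frac{2\pi^{1/2-iT}}{\Gamma(1/2-iT)}\Big|\frac ab\Big|^{iT}K_{iT}(2\pi|ab|).
\]
Apply this with $(a,b)=y^{1/2}(\beta,\tilde\beta)$ to each $U^+$-orbit of nonzero $\beta$. Each class in \eqref{eqn:phi} consists of two orbits, so
\[
  \theta_z(f)=\frac{4\pi^{1/2-iT}}{\Gamma(1/2-iT)}\,\phi_k(z).
\]
Finally, $|\Gamma(1/2-iT)|^2=\pi/\cosh(\pi T)$.
\end{proof}

\section{Weyl differencing}\label{sec:differencing}

For $g\in C_c^\infty(\R^2)$ and $\lambda=(\xi,\eta)\in\R^2\times\R^2$, put
\[
  A_g(\lambda):=\int_{\R^2}g(v+\xi)\overline{g(v)}\,e(\eta\cdot v)\,\dd v.
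\]
This is a Schwartz function of $\lambda$. Let $\cO^*=q^{-1/2}\cO$ be the inverse different, and let $\Lambda_z\subset\R^4$ be the lattice of all $(\xi,\eta)$ with
\begin{equation}\label{eqn:lattice}
  \xi=y^{-1/2}(\alpha y,\ \alpha x+\gamma),\qquad
  \eta=y^{-1/2}(\tilde\alpha x+\tilde\gamma,\ -\tilde\alpha y),\qquad
  \alpha\in\cO,\ \gamma\in\cO^*.
\end{equation}
Observe that $\xi=0$ forces $\alpha=\gamma=0$, and hence $\lambda=0$.

\subsection{A van der Corput inequality}

\begin{lemma}\label{lemma:vdC}
Let $g\in C_c^\infty(\R^2)$ be supported in $|v|\leq D$, and let $0<R\leq D$. Then
\[
  |\theta_z(g)|^2\ll\frac{D^2}{R^2}\sum_{\substack{\lambda=(\xi,\eta)\in\Lambda_z\\|\xi|\leq R}}|A_g(\lambda)|.
\]
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eqn:square}
  |\theta_z(g)|^2=q^{-1/2}\sum_{\lambda\in\Lambda_z}c_\lambda A_g(\lambda),
\end{equation}
where the $c_\lambda$ have modulus one and do not depend on $g$. Expand the square, calling the two variables $\beta+\alpha$ and $\beta$. We have $\N(\beta+\alpha)-\N(\beta)=\N(\alpha)+\tilde\alpha\beta+\alpha\tilde\beta$. The points $(\beta,\tilde\beta)$ form a lattice of covolume $q^{1/2}$, whose dual consists of the points $(\tilde\gamma,\gamma)$ with $\gamma\in\cO^*$. So Poisson summation in $\beta$ gives, in the notation \eqref{eqn:lattice},
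\[
  |\theta_z(g)|^2=q^{-1/2}\sum_{\alpha,\gamma}e(\N(\alpha)x)
  \iint g^\sharp(a+\xi_1,b-\eta_2)\,\overline{g^\sharp(a,b)}\,e(a\eta_1+b\xi_2)\,\dd a\,\dd b.
\]
Since
\[
  g^\sharp(a+\xi_1,b-\eta_2)\,e(b\xi_2)
  =e(\xi_2\eta_2)\int_\R g(a+\xi_1,t+\xi_2)\,e(\eta_2t)\,e(-bt)\,\dd t,
\]
Plancherel's theorem in $b$ shows that the double integral is $e(\xi_2\eta_2)A_g(\lambda)$. This proves \eqref{eqn:square}.

Now fix a smooth $\omega\geq0$ on $\R^2$ with integral one and support in $|v|\leq1/2$. For $u\in\R^2$ let $g_u(v)=g(v)\,\omega((v-u)/R)$. Then $g=R^{-2}\int g_u\,\dd u$, and $g_u=0$ for $|u|>2D$. By Cauchy--Schwarz and \eqref{eqn:square},
\[
  |\theta_z(g)|^2\ll\frac{D^2}{R^4}\int|\theta_z(g_u)|^2\,\dd u
  \leq\frac{D^2}{R^4}\sum_{\lambda\in\Lambda_z}\Big|\int A_{g_u}(\lambda)\,\dd u\Big|.
\]
Sums and integrals may be interchanged because the $g_u$ form a bounded set of Schwartz functions. To conclude, note that
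\[
  \int A_{g_u}(\lambda)\,\dd u=R^2A_g(\lambda)\int\omega(u+\xi/R)\,\omega(u)\,\dd u,
\]
where the last integral is bounded and vanishes for $|\xi|>R$.
\end{proof}

\subsection{The correlations of $f$}

From now on $R:=T^{1/6}$.

\begin{lemma}\label{lemma:A}
We have $A_f(0)\ll1$. If $\lambda=(\xi,\eta)\in\R^4$ and $0<|\xi|\leq R$, then
\[
  A_f(\lambda)\ll\frac{1}{T^{1/2}|\lambda|}\Big(1+\frac{|\lambda|}{R}\Big)^{-4}.
\]
\end{lemma}

\begin{proof}
The first claim holds since $A_f(0)=2\pi\int_0^\infty\psi(r)^2\,\dd r/r$. For the second, identify $\R^2$ with $\mathbb{C}$, and put $v=T^{1/2}w$, $h=T^{-1/2}\xi$ and $X=T^{1/2}|\xi|$. Then
\[
  A_f(\lambda)=\int W(w)\,e^{iX\Re\Phi(w)}\,e(T^{1/2}\eta\cdot w)\,\dd w,
\]
where
\[
  W(w)=\frac{\psi(|w+h|)\,\psi(|w|)}{|w+h|\,|w|},\qquad
  \Phi(w)=\frac2{|h|}\log\Big(1+\frac hw\Big).
\]
Recall that $|h|\leq T^{-1/3}$ is small. On a fixed annulus containing $\supp W$ in its interior, $\Phi$ is holomorphic and
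\[
  \Phi'(w)=-\frac{2h}{|h|}\cdot\frac1{w(w+h)},\qquad
  |\Phi''(w)|=\frac{2|2w+h|}{|w|^2|w+h|^2}\asymp1.
\]
In particular, all derivatives of $W$ and $\Phi'$ are bounded there, uniformly in $h$.

Let $C$ be a large constant. If $|\eta|>C|\xi|$, the linear phase dominates and $|\eta|\asymp|\lambda|$. Then \eqref{eqn:parts} gives $A_f(\lambda)\ll(1+T^{1/2}|\lambda|)^{-5}$, which is enough.

If $|\eta|\leq C|\xi|$, then $|\lambda|\asymp|\xi|\leq R$, and we need $A_f(\lambda)\ll X^{-1}$. This is the usual stationary phase bound, which we prove by squaring as in \cite[Ch.~VIII]{Stein}. By a partition of unity, it suffices to treat the integral $I$ in which $W$ is replaced by a piece $W_0$ supported in a disc of small fixed radius. For $w$ and $w+m$ in this disc, Taylor's formula gives $|\Phi'(w+m)-\Phi'(w)|\gg|m|$. So the function $w\mapsto|m|^{-1}\Re(\Phi(w+m)-\Phi(w))$ has gradient $\gg1$ there, and its derivatives are bounded. By \eqref{eqn:parts},
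\begin{align*}
  |I|^2&\leq\int_{\R^2}\Big|\int W_0(w+m)\overline{W_0(w)}\,e^{iX\Re(\Phi(w+m)-\Phi(w))}\,\dd w\Big|\,\dd m\\
  &\ll\int_{\R^2}(1+X|m|)^{-3}\,\dd m\ll X^{-2}.\qedhere
\end{align*}
\end{proof}

\section{Sup-norm}\label{sec:supnorm}

We now prove Theorem \ref{thm:main}. Let $z$ satisfy \eqref{eqn:y}. We claim that, for all $r>0$,
\begin{equation}\label{eqn:count}
  \#\{\lambda\in\Lambda_z:0<|\lambda|\leq r\}\ll r^4+r^2y.
\end{equation}
Indeed, if $|\lambda|\leq r$, then by \eqref{eqn:lattice} the point $(\alpha,\tilde\alpha)$ lies in a disc of radius $ry^{-1/2}$. Given $\alpha$, the point $(\gamma,\tilde\gamma)$ lies in a disc of radius $ry^{1/2}$. Both points run over fixed lattices, so the count is $O((1+r^2/y)(1+r^2y))$. Moreover, $\lambda\neq0$ implies $|\lambda|\gg\min(y^{1/2},y^{-1/2})\gg y^{-1/2}$. So the count is zero unless $r^2y\gg1$, and \eqref{eqn:count} follows.

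Apply Lemma \ref{lemma:vdC} to $f$ with $D\asymp T^{1/2}$ and $R=T^{1/6}$. The only term with $\xi=0$ is $\lambda=0$. Split the other terms into ranges $r/2<|\lambda|\leq r$, where $r=2^j$ and $j\in\Z$. By Lemma \ref{lemma:A} and \eqref{eqn:count},
\begin{align*}
  |\theta_z(f)|^2
  &\ll\frac T{R^2}\Big(1+T^{-1/2}\sum_{r=2^j}(r^3+ry)\Big(1+\frac rR\Big)^{-4}\Big)\\
  &\ll\frac T{R^2}\Big(1+\frac{R^3+Ry}{T^{1/2}}\Big)\ll T^{2/3}+T^{1/3}y.
\end{align*}
By Lemma \ref{lemma:theta}, this gives $e^{\pi T/2}\phi_k(z)\ll T^{1/3}$ for $y\leq T^{1/3}$. For $y>T^{1/3}$, Lemma \ref{lemma:cusp} gives $e^{\pi T/2}\phi_k(z)\ll T^{1/3+\varepsilon}$. Hence $\|\phi_k\|_\infty\ll T^{1/3+\varepsilon}e^{-\pi T/2}$, and Theorem \ref{thm:main} follows from \eqref{eqn:L2}.\qed

\end{document}
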